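\documentclass[11pt]{amsproc}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator*{\avg}{avg}

\title[Intersections of normal subgroups and expansion in products]{Intersections of normal subgroups \\ and expansion in products of many finite groups}
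\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of finite index subgroups of a finitely generated group has property $(\tau)$ if the associated Schreier graphs are expanders. Lubotzky and \.Zuk asked whether this property survives taking intersections. Ab\'ert and Elek showed that it need not, and left the case of normal subgroups open.

We settle the normal case negatively, by means of two residual chains of normal subgroups in a free group. We then bound the possible loss. For any generating set of a direct product of $m$ finite perfect groups, expansion in the products of two factors implies expansion in the whole product, up to a factor polynomial in $m$. In the absence of large alternating quotients, expansion in the single factors suffices. This covers all simple groups of Lie type, without restriction on the rank. The proof combines tensor powers of an almost invariant vector with linearity testing.
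\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a group generated by a finite symmetric set $S$. For a non-trivial finite quotient $G$ of $\Gamma$, we write $\gap(G)$ for the smallest non-zero eigenvalue of the normalised Laplacian of the Cayley graph of $G$ with respect to $S$. A family of finite index normal subgroups $N$ of $\Gamma$ has \emph{property $(\tau)$} if $\gap(\Gamma/N)$ is bounded away from zero. The definition for arbitrary subgroups uses Schreier graphs instead.

Lubotzky and \.Zuk \cite[Question 1.14]{LZ} asked whether $(\tau)$ passes from a family to the finite intersections of conjugates of its members. Ab\'ert and Elek \cite{AE} gave a counterexample made of non-normal subgroups. They also proved that a normal family keeps $(\tau)$ when it is intersected with one fixed subgroup of finite index, and recorded that the question remains open for normal families. Our first result answers it.

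\begin{theorem}\label{thm:chains}
Some free group $\Gamma$ of finite rank has two descending chains $(N_j)$ and $(N_j')$ of finite index normal subgroups, each with trivial intersection and with property $(\tau)$, such that the chain $(N_j\cap N_j')$ does not have property $(\tau)$.
\end{theorem}

The example is a simple one, built from two almost identical actions of alternating groups. Most of the paper concerns the positive side of the question, in the case where the quotient by the intersection is the direct product of the given quotients. Even for two factors $\SL_2(\F_p)$ this was a problem of Lindenstrauss and Varj\'u \cite[\S1.4]{LV}, solved by Salehi Golsefidy and Srinivas \cite{SGS}. For powers of a compact group, Dodds and Furman \cite{DF} ask for a lower bound on the gap in terms of the number of factors and the gaps of the coordinates. We obtain such a bound for all products of finite perfect groups.

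\begin{theorem}\label{thm:many}
There is an absolute constant $c>0$ with the following property. Let $G_1,\dots,G_m$ be non-trivial finite perfect groups, where $m\ge2$, let $\Gamma$ map onto $P=G_1\times\dots\times G_m$, and put $\ell=\lceil\log_2m\rceil$.
\begin{enumerate}[label=(\alph*)]
\item If $\kappa$ is the minimum of $1/|S|$ and the numbers $\gap(G_i\times G_j)$ for $i\ne j$, then
\[\gap(P)\ge\kappa\,(c\kappa)^{\ell}.\]
\item If $t\ge1$ and no $G_i$ maps onto an alternating group of degree greater than $t$, then
\[\gap(P)\ge(c/t)^{\ell}\min\{1/|S|,\gap(G_1),\dots,\gap(G_m)\}.\]
\end{enumerate}
\end{theorem}

Neither bound involves the orders of the groups. The proof of Theorem \ref{thm:chains} shows that the pairs in (a) cannot be replaced by single factors. The only alternating groups of Lie type have degree at most $8$, so (b) has the following consequence.

\begin{corollary}\label{cor:Lie}
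There is an absolute constant $C$ such that
\[\gap(G_1\times\dots\times G_m)\ge m^{-C}\min\{1/|S|,\gap(G_1),\dots,\gap(G_m)\}\]
whenever $\Gamma$ maps onto the product and each $G_i$ is a finite simple group of Lie type, or a group $\SL_d(\Z/p^a\Z)$ with $d\geq 2$ and $p\ge5$ prime.
\end{corollary}

We do not know whether the dependence on $m$ can be removed; see \S\ref{subsec:problems}.

Theorem \ref{thm:many} is proved by repeatedly halving the set of factors. To obtain a polynomial bound in this way, we need an estimate for two factors which is \emph{linear} in the smaller of the two gaps, and which applies to groups as complicated as the partial products. Write $[n]=\{1,\dots,n\}$, and denote by $s_G$ the image of $s\in S$ in a quotient $G$.

\begin{theorem}\label{thm:two}
There are absolute constants $c,C>0$ with the following property. Let $G$ and $K$ be non-trivial finite groups, let $\Gamma$ map onto $G\times K$, and put
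\[\gamma=\min\{1/|S|,\gap(G),\gap(K)\},\qquad \varepsilon=\gap(G\times K).\]
If $\varepsilon\le c\gamma$, then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $G$ has a non-trivial cyclic quotient of order at least $c\sqrt{\gamma/\varepsilon}$.
\item $G$ acts on $[n]$ as $\Alt(n)$ or $\Sym(n)$ for some $n\ge\max\{7,c\gamma/\varepsilon\}$, and $K$ acts on $[N]$ for some $N\ge n$, in such a way that for every $s\in S$ the set
\[B_s=\{x\in[N]\mid x\notin[n]\text{ or }s_Gx\ne s_Kx\}\]
has at most $C(\varepsilon/\gamma)N$ elements.
\end{enumerate}
\end{theorem}

When $|S|$ is fixed, the cyclic quotients in a family of expanders have bounded order, so only (b) can then occur for small $\varepsilon$. Conversely, two actions as in (b) with small sets $B_s$ force $\gap(G\times K)$ to be small (Lemma \ref{lem:diagonal}). The mechanism behind Theorem \ref{thm:chains} is thus the only way for a direct product of two expanders of bounded degree to lose expansion.

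A small gap for $G\times K$ means that some representation of $K$ imitates a representation of $G$ on the generators. This passes to tensor products and to subrepresentations at a controlled cost. After boundedly many such operations we reach a permutation representation of $G$, on a set $X$ say. The gap of $K$ then shows that \emph{every} element of $K$ behaves like a map from $X$ to itself which respects most of the relations preserved by $G$. For a suitable $X$ such maps can be corrected to exact symmetries, and $G$ and $K$ acquire a common quotient, which is absurd. The choice of $X$ relies on the classification of finite simple groups.

\subsection{Outline}
In \S\ref{sec:gaps} we fix notation. In \S\ref{sec:defect} we introduce the defect of a representation, and derive an approximate action of $K$ from a permutation representation of small defect. The actions for which this leads to a contradiction are described in \S\ref{sec:rigid}. In \S\ref{sec:finding} we show that one of them is always within reach, outside the exceptional cases of Theorem \ref{thm:two}, and prove that theorem. Theorem \ref{thm:many} is proved in \S\ref{sec:many}. In \S\ref{sec:chains} we prove Theorem \ref{thm:chains}, discuss related work and state two problems.

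\section{Spectral gaps and almost invariant vectors}\label{sec:gaps}

\subsection{Energy}
Representations of finite groups are unitary and finite-dimensional. Operators carry the Hilbert--Schmidt norm $\|T\|^2=\tr T^*T$; a \emph{contraction} is an operator of operator norm at most $1$. The \emph{energy} of a vector $\xi$ in a representation of $\Gamma$ is
\[\cE(\xi)=\tfrac12\avg_{s\in S}\|s\xi-\xi\|^2 .\]
Its square root is a seminorm. The number $\gap(G)$ is the least energy of a unit vector in a non-trivial irreducible representation of $G$. Hence, if $\xi$ lies in any representation of $G$ and $\xi^G$ is its projection to the invariant vectors, then
\begin{equation}\label{eq:poincare}
\gap(G)\,\|\xi-\xi^G\|^2\le\cE(\xi),\qquad \|g\xi-\xi\|^2\le4\cE(\xi)/\gap(G)\quad(g\in G).
\end{equation}
For a subset $A$ of a finite $\Gamma$-set we have $\cE(1_A)=\avg_s|sA\setminus A|$. The \emph{distance} between two maps defined on a finite set is the proportion of points at which they differ.

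\subsection{Almost identical actions}
The following observation is the source of the exceptional case.

\begin{lemma}\label{lem:diagonal}
Let $\Gamma$ map onto $G\times K$, let $G$ act transitively on $[n]$ with $n\ge2$, and let $K$ act on a finite set $Y$. Suppose that $D=[n]\cap Y$ is non-empty, and let $\beta$ be the average over $s\in S$ of the proportion of $x\in D$ with $s_Gx\ne s_Kx$. Then $\gap(G\times K)\le\beta/(1-1/n)$.
\end{lemma}
\begin{proof}
The indicator function of $\{(x,x)\mid x\in D\}\subset[n]\times Y$ has squared norm $|D|$ and energy at most $\beta|D|$. Its average over $G$ has squared norm $|D|/n$, and its average over $G\times K$ is no longer. Now apply \eqref{eq:poincare}.
\end{proof}

\section{The defect of a representation}\label{sec:defect}

From here to the end of \S\ref{sec:finding}, $G$, $K$, $\gamma$ and $\varepsilon$ are as in Theorem \ref{thm:two}.

\subsection{Definition and formal properties}
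Let $\tau$ be an irreducible representation of $G$ on a space $U$, and let $\pi$ be a representation of $K$ on a space $\mathcal H$. The group $\Gamma$ acts on the operators $J\colon U\to\mathcal H$ by $s\cdot J=\pi(s)J\tau(s)^{-1}$. We say that a contraction $J$ is \emph{$d$-good} if
\[\tr(1-J^*J)\le d^2\dim U\qquad\text{and}\qquad\cE(J)\le\gamma d^2\dim U .\]
The \emph{defect} $d(\tau)$ is the infimum of the $d\geq 0$ for which there is a $d$-good contraction, for some $\pi$. The factor $\gamma$ in the second condition, and the use of contractions in place of isometries, are what will make our estimate linear in $\gamma$.

The defect of an arbitrary representation is the largest defect of its irreducible constituents. A contraction defined on such a representation is called $d$-good if it is an orthogonal direct sum of $d$-good contractions on irreducible summands. For a finite $G$-set $X$ we put $d(X)=d(\ell^2X)$. The trivial representation has defect $0$, and complex conjugation preserves the defect.

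\begin{lemma}\label{lem:tensor}
For $1\le i\le j$, let $J_i\colon U_i\to\mathcal H_i$ be a $d_i$-good contraction. Let $\tau$ and $\pi$ be the representations of $G$ and $K$ on $\bigotimes U_i$ and $\bigotimes\mathcal H_i$, and put $J=\bigotimes J_i$. If $D$ is a positive operator of trace $1$ commuting with $\tau(G)$, then
\[\tr\big(D(1-J^*J)\big)\le\sum_i d_i^2,\qquad
\tfrac12\avg_{s}\big\|(\pi(s)J-J\tau(s))D^{1/2}\big\|^2\le\gamma\Big(\sum_i d_i\Big)^2 .\]
In particular, $d(\sigma_1\otimes\sigma_2)\le d(\sigma_1)+d(\sigma_2)$ for all representations $\sigma_1,\sigma_2$ of $G$.
\end{lemma}
\begin{proof}
The partial trace $D_i$ of $D$ on $U_i$ commutes with $G$, so its compression to each irreducible summand is scalar. The operators $1-J_i^*J_i$ and $E_{i,s}^*E_{i,s}$, where $E_{i,s}=\pi_i(s)J_i-J_i\tau_i(s)$, are block diagonal. Therefore
\[\tr\big(D_i(1-J_i^*J_i)\big)\le d_i^2,\qquad\tfrac12\avg_s\tr(D_iE_{i,s}^*E_{i,s})\le\gamma d_i^2 .\]
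The first claim follows because $1-J^*J$ is at most the sum of the operators $1-J_i^*J_i$, each acting on its own factor. For the second, write $\pi(s)J-J\tau(s)$ as a telescoping sum whose $i$th term is the tensor product of $E_{i,s}$ with contractions, and use the triangle inequality. For the last statement, take for $D$ the normalised projection onto an irreducible subrepresentation, and restrict $J$ to that subrepresentation.
\end{proof}

Thus $d(\End W)\le2d(W)$. We shall often use two further consequences.
\begin{enumerate}[label=(D\arabic*)]
\item If each point stabiliser of a $G$-set $Y$ contains the pointwise stabiliser of at most $j$ points of $X$, then $d(Y)\le j\,d(X)$. Indeed, each orbit of $Y$ is a quotient of an orbit of $X^j$.
\item If $G$ permutes a set $X$ of non-zero, pairwise orthogonal subspaces of $W$, then $d(X)\le2d(W)$. Indeed, the projections onto these subspaces span a copy of $\ell^2X$ in $\End W$.
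\end{enumerate}

\subsection{From a small gap to a small defect}

\begin{lemma}\label{lem:start}
If $\varepsilon\le\gamma/8$, then $G$ has a non-trivial irreducible representation $\tau$ with $d(\tau)\le6\sqrt{\varepsilon/\gamma}$.
\end{lemma}
\begin{proof}
There are irreducible representations $(\tau,U)$ of $G$ and $(\pi,\mathcal H)$ of $K$, not both trivial, and an operator $T\colon U\to\mathcal H$ with $\|T\|^2=n:=\dim U$ and $\cE(T)=\varepsilon n$. As $\varepsilon<\gap(K)$, the representation $\tau$ is non-trivial.

Put $|T|=(T^*T)^{1/2}$. The inequality $\||A|-|B|\|\le\sqrt2\,\|A-B\|$ of Araki and Yamagami \cite{AY} shows that $|T|$ has energy at most $2\varepsilon n$ for the conjugation action of $G$. By \eqref{eq:poincare} and Schur's lemma, $\||T|-a\|^2\le2\varepsilon n/\gamma$ for the scalar $a=\tr|T|/n$. Moreover $a^2\ge1-2\varepsilon/\gamma$, so $a\ge3/4$. Hence at most $32\varepsilon n/\gamma$ eigenvalues of $|T|$ are less than $1/2$.

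Let $J$ be the contraction nearest to $2T$. It is obtained by truncating the singular values of $2T$ at $1$, so $\tr(1-J^*J)\le32\varepsilon n/\gamma$. The nearest point map onto the convex set of contractions is $1$-Lipschitz and commutes with $\Gamma$. Therefore $\cE(J)\le4\varepsilon n$.
\end{proof}

\subsection{From a small defect to an approximate action}

\begin{proposition}\label{prop:maps}
Let $X$ be a finite $G$-set and let $d>d(X)$. There are maps $f_k\colon X\to X$ and subsets $X_k\subset X$, for $k\in K$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $O$ is an orbit of $G$ on $X^j$, then $f_k$, applied coordinatewise, sends all but at most $50j^2d^2|O|$ elements of $O$ into $O$.
\item The map $f_k$ is injective on $X_k$, and $|X\setminus X_k|\le4000d^2|X|$.
\item If $x\in X_l$ and $f_l(x)\in X_k$, then $f_{kl}(x)=f_kf_l(x)$. In particular, $f_{kl}$ is within distance $8000d^2$ of $f_kf_l$.
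\item For $s\in S$, the map $f_{s_K}$ is within distance $8d^2$ of the permutation $s_G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a $d$-good contraction $J\colon\ell^2X\to\mathcal H$. Put $v_x=Je_x$, where $(e_x)$ is the standard basis, and
\[p_k(x,y)=|\langle\pi(k)v_x,v_y\rangle|^2 .\]
Since $J^*\pi(k)J$ is a contraction, all row sums and column sums of $p_k$ are at most $1$. Let $f_k(x)$ be a point $y$ maximising $p_k(x,y)$.

For an orbit $O\subset X^j$, consider the $G$-invariant unit vector
\[\xi=|O|^{-1/2}\sum_{x\in O}e_{x_1}\otimes\dots\otimes e_{x_j}\otimes\bar e_{x_1}\otimes\dots\otimes\bar e_{x_j},\]
and let $\zeta=(J^{\otimes j}\otimes\bar J^{\otimes j})\xi$. Lemma \ref{lem:tensor}, with $D$ the projection onto $\xi$, gives $\|\zeta\|^2\ge1-2jd^2$ and $\cE(\zeta)\le4j^2\gamma d^2$. By \eqref{eq:poincare} for $K$, we have $\|k\zeta-\zeta\|^2\le16j^2d^2$ for every $k\in K$. It follows that
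\begin{equation}\label{eq:orbit}
\avg_{x\in O}\sum_{y\in O}\prod_{i=1}^jp_k(x_i,y_i)=\langle k\zeta,\zeta\rangle\ge1-10j^2d^2 .
\end{equation}
Apply this to the diagonal of $Y^2$, where $Y$ is an orbit on $X$. As $\sum_yp_k(x,y)^2\le p_k(x,f_k(x))$, we get
\begin{equation}\label{eq:peak}
\avg_{x\in Y}p_k(x,f_k(x))\ge1-40d^2 .
\end{equation}

If $x\in O$ and $f_k(x)\notin O$, then the inner sum in \eqref{eq:orbit} is at most $\sum_i\big(1-p_k(x_i,f_k(x_i))\big)$. In all cases it is at most $1$. Each coordinate of a random element of $O$ is uniform on an orbit, so the proportion of $x$ with $f_k(x)\notin O$ is at most $10j^2d^2+40jd^2$. This gives (i).

Let $X_k$ be the set where $p_k(x,f_k(x))\ge0.99$. Then (ii) follows from \eqref{eq:peak} and the bound on the column sums.

If $x\in X_l$ and $y=f_l(x)$, then $\|v_x\|^2,\|v_y\|^2\ge0.99$, and $\pi(l)v_x$ is within $0.11$ of a unimodular multiple of $v_y$. If also $y\in X_k$ and $z=f_k(y)$, then $\pi(kl)v_x$ is within $0.22$ of a unimodular multiple of $v_z$. Hence $p_{kl}(x,z)>1/2$, and so $f_{kl}(x)=z$. With (ii), this proves (iii).

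Finally, $\|s\cdot J-J\|^2\le2|S|\cE(J)\le2d^2|X|$, because $\gamma\le1/|S|$. The average of $\operatorname{Re}\langle\pi(s)v_x,v_{sx}\rangle$ over $X$ is therefore at least $1-2d^2$. This quantity exceeds $3/4$ outside a proportion $8d^2$ of the points, and where it does, $f_{s_K}(x)=s_Gx$.
\end{proof}

\section{Rigid actions}\label{sec:rigid}

\subsection{Rigidity and the defect}
Let $X$ be a finite set on which $G$ acts non-trivially, and let $t\ge1$. We call $X$ \emph{$t$-rigid} if there are a number $\theta\ge1/t$, a group $L\le\Sym(X)$ containing the image of $G$, and a $G$-invariant probability measure $\nu$ on $X^j$ for some $j\le t$, such that:
\begin{enumerate}[label=(R\arabic*)]
\item distinct elements of $L$ are at distance at least $\theta$;
\item if $f\colon X\to X$ satisfies $|f(X)|\ge(1-1/t)|X|$ and $\nu\{x\mid f(x)\notin Gx\}\le1/t$, then $f$ is within distance $\theta/4$ of an element of $L$.
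\end{enumerate}
We say that $f$ \emph{passes} at the tuple $x$ if $f(x)\in Gx$.

\begin{proposition}\label{prop:rigid}
If $X$ is $t$-rigid, then $d(X)^2\ge10^{-5}t^{-3}$.
\end{proposition}
\begin{proof}
Otherwise Proposition \ref{prop:maps} applies with $d^2=10^{-5}t^{-3}$. The measure $\nu$ is an average of uniform measures on orbits. So by (i), (ii) and (R2), each $f_k$ is within $\theta/4$ of some $\varphi(k)\in L$. The distance from $f_kf_l$ to $f_k\varphi(l)$ is at most $\theta/4$. So is the distance from $f_k\varphi(l)$ to $\varphi(k)\varphi(l)$, as $\varphi(l)$ is a permutation. By (iii), the distance from $\varphi(kl)$ to $\varphi(k)\varphi(l)$ is at most $3\theta/4+8000d^2<\theta$. Hence $\varphi$ is a homomorphism, by (R1).

Similarly, (iv) shows that $\varphi(s_K)$ is the permutation $s_G$ for each $s\in S$. The action of $\Gamma$ on $X$ thus factors through both $G$ and $K$. As $\Gamma$ maps onto $G\times K$, this action is trivial, which is a contradiction.
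\end{proof}

\subsection{Three kinds of rigid action}
Recall that a \emph{base} of a permutation group is a tuple of points with trivial stabiliser. We need the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, in the following form \cite[Theorem 2.3]{Gol}. If a map $F$ between finite abelian groups satisfies $F(x+y)=F(x)+F(y)$ outside a proportion $\alpha<1/6$ of all pairs, then $F$ is within distance $2\alpha$ of a homomorphism.

\begin{lemma}\label{lem:examples}
Suppose that $G$ acts non-trivially on $X$.
\begin{enumerate}[label=(\alph*)]
\item If the image of $G$ is transitive and has a base of size $b$, then $X$ is $4b$-rigid.
\item If $X$ is a vector space over a prime field and $G$ acts by affine maps, then $X$ is $16$-rigid.
\item If $X=\PP(V)$, where $V=\F_q^n$ with $n\ge12$, and $G$ acts through $\PGaL(V)$, then $X$ is $100$-rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
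(a) Let $L$ be the image of $G$, and let $\theta=1/b$. The support of a non-trivial element of $L$ meets every translate of the base. Averaging over translates gives (R1). Let $\nu$ be the distribution of a random translate of the base followed by an independent random point. Given $f$ as in (R2), fix a translate for which the conditional probability of not passing is at most $1/4b$. A unique $h\in L$ agrees with $f$ on this translate, and $f(x)=hx$ whenever $f$ passes with last coordinate $x$.

(b) Let $L$ be the full affine group, and let $\theta=1/2$. Then (R1) holds. Let $\nu$ be the distribution of $(z,z+x,z+y,z+x+y)$, with $x,y,z$ independent and uniform. Given $f$ as in (R2), there is $z$ for which $F(x)=f(z+x)-f(z)$ is additive outside a proportion $1/16$ of the pairs. So $f$ is within $1/8$ of an affine map. The image of this map contains more than half of $X$, so the map is invertible.

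(c) Let $L=\PGaL(V)$ and $\theta=1/3$. A non-scalar linear map has at most $q^{n-1}+q-2$ non-zero eigenvectors. If $g$ is semilinear with a non-trivial field automorphism, whose fixed field is $F_0$, then solutions of $gv=av$ which are independent over $F_0$ are independent over $\F_q$. So there are at most $q^{n/2}$ solutions for each $a\ne0$. These two bounds give (R1).

Choose a random generator $\lambda$ of $\F_q^*$ and a random linearly independent quadruple $(e,e',x,y)$. Let $\nu$ be the distribution of the twelve points
\[[e],\ [e'],\ [e+e'],\ [e+\lambda e'],\qquad [v],\ [v+e]\quad\text{for }v=x,\ y,\ x+y,\ \lambda x .\]
It is invariant under $L$. Given $f$ as in (R2), fix $(\lambda,e,e')$ for which the conditional probability of not passing is at most $1/100$. Fix also a vector $e^*$ spanning $f[e]$.

When $f$ passes, it agrees on the twelve points with a semilinear bijection $g$, which we scale so that $ge=e^*$. The values of $f$ on the first four points determine $ge'$, and then the field automorphism $\phi$ of $g$. So $\phi$ does not depend on $x$ and $y$. For $v\notin\langle e\rangle$, there is at most one $w\notin\langle e^*\rangle$ with $[w]=f[v]$ and $[w+e^*]=f[v+e]$. Let $F(v)$ be this vector if it exists, and put $F(v)=0$ in all other cases. When $f$ passes, $F$ agrees with $g$ at $x$, $y$, $x+y$ and $\lambda x$.

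For uniform $(x,y)\in V^2$, the vectors $e,e',x,y$ are dependent with probability at most $q^{2-n}+q^{3-n}<1/100$. So outside a proportion $\alpha=1/50$ of all pairs we have
\[F(x+y)=F(x)+F(y),\qquad F(\lambda x)=\phi(\lambda)F(x),\qquad[F(x)]=f[x].\]
Let $A$ be an additive map within $2\alpha$ of $F$. The solutions of $A(\lambda x)=\phi(\lambda)A(x)$ form a subgroup of density at least $1-5\alpha>1/2$, so $A$ is semilinear. Moreover, $[Ax]=f[x]$ outside a proportion $3\alpha<1/12$ of the points. The image of $A$ then contains more than half of $\PP(V)$, so $A$ is invertible.
\end{proof}

\section{Finding a rigid action}\label{sec:finding}

This section uses nothing about the defect beyond its behaviour under subrepresentations, direct sums, conjugation and tensor products. We write $a\ll b$ if $a$ is at most an absolute constant times $b$, and call an action \emph{rigid} if it is $t$-rigid for an absolute constant $t$. Our aim is the following.

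\begin{proposition}\label{prop:find}
Let $\tau$ be an irreducible representation of $G$ of dimension at least $2$. There is a $G$-set $X$ with $d(X)\ll d(\tau)$ such that either $X$ is rigid, or $X=[n]$ with $n\ge7$ and $G$ acts on it as $\Alt(n)$ or $\Sym(n)$.
\end{proposition}

Call a representation of $G$ \emph{almost simple} if it factors through an almost simple quotient of $G$ and is non-trivial on the socle of that quotient. It is then a faithful representation of the quotient.

\subsection{Reduction to almost simple representations}

\begin{lemma}\label{lem:socle}
Let $W$ be a representation of $G$, and let $M=T_1\times\dots\times T_r$, with the $T_i$ simple, be a non-abelian minimal normal subgroup of the image $\bar G$ of $G$ in $\mathrm{PU}(W)$. The action of $G$ on the $r$ factors has defect at most $4d(W)$. If $r=1$, there is an almost simple representation of defect at most $2d(W)$.
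\end{lemma}
\begin{proof}
Let $A_i\subset\End W$ be the span of the matrices representing elements of $T_i$. If an element of $\bar G$ centralises $T_i$, its commutators with these matrices define a homomorphism from $T_i$ to the scalars, which must be trivial. So the centraliser of $T_i$ acts trivially on $A_i$ by conjugation. The group $T_i$ acts non-trivially on $A_i$, as it is not abelian. Let $U_i\ne0$ be the orthogonal complement in $A_i$ of the $T_i$-fixed vectors. For $j\ne i$ the space $U_j$ is fixed pointwise by $T_i$, so it is orthogonal to $U_i$. The first claim follows from (D2). If $r=1$, then $U_1$ is a representation of the almost simple group $\bar G/C_{\bar G}(T_1)$, as required.
\end{proof}

\begin{lemma}\label{lem:irreducible}
If $(\tau,W)$ is irreducible of dimension at least $2$, there is either an almost simple representation, or a primitive $G$-set with at least two points, of defect at most $4d(\tau)$.
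\end{lemma}
\begin{proof}
Passing to a quotient of a $G$-set does not increase the defect, so a transitive $G$-set with at least two points will do. Let $M$ be a minimal normal subgroup of the image $\bar G\ne1$ of $G$ in $\mathrm{PU}(W)$. If $M$ is non-abelian, use Lemma \ref{lem:socle}.

If $M$ is central, it is cyclic. Its preimage in $\tau(G)$ is then abelian, normal and not scalar. The group $G$ permutes the weight spaces of this preimage transitively, and (D2) applies.

If $M$ is abelian but not central, then no non-trivial character of $M$ is $\bar G$-invariant: the kernel of such a character would be trivial by minimality, making $M$ central. Since $\bar G$ acts faithfully on $\End W$, some non-trivial character of $M$ occurs there. Apply (D2) to the orbit of its weight space.
\end{proof}

\begin{lemma}\label{lem:primitive}
If $X$ is a primitive $G$-set with at least two points, there is either an almost simple representation, or a rigid $G$-set, of defect at most $4d(X)$.
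\end{lemma}
\begin{proof}
Let $H\le\Sym(X)$ be the image of $G$, and let $M$ be a minimal normal subgroup of $H$. It is transitive. If $M$ is abelian, then $H$ acts by affine maps, and Lemma \ref{lem:examples}(b) applies.

Otherwise $M=T_1\times\dots\times T_r$. The group $H$ is also the image of $G$ in $\mathrm{PU}(\ell^2X)$, so Lemma \ref{lem:socle} settles the case $r=1$. It settles $r=2$ as well, since a transitive action on two points is rigid. Assume that $r\ge3$. Fix $x\in X$, and let $R=M_x$. As $H=MH_x$, the group $H_x$ permutes the $T_i$ transitively, and it permutes the projections $R_i\le T_i$ of $R$ accordingly. Note that
\begin{equation}\label{eq:coset}
\text{if $m\in M$ and $g\in H$ fixes $x$ and $mx$, then }gmg^{-1}\in mR .
\end{equation}
We identify subsets of $[r]$ with vectors of $\F_2^r$.

Suppose first that $R_i\ne T_i$ for all $i$. Given $I\subset[r]$, choose $m$ with $m_i\notin R_i$ for $i\in I$ and $m_i=1$ otherwise. For every element of $mR$, the set of indices $i$ where its coordinate lies outside $R_i$ is $I$. For $gmg^{-1}$ this set is $gI$. So \eqref{eq:coset} gives $gI=I$. In this case put $V=\F_2^r$.

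Suppose now that $R_i=T_i$ for all $i$. As a subdirect product of non-abelian simple groups, $R$ is a product of full diagonal subgroups over the blocks of a partition of $[r]$. This partition is $H$-invariant, and its blocks have size at least $2$ because $R\ne M$. For $m\in M$, call two indices $i,j$ of the same block equivalent if $(m_i,m_j)$ lies in the projection of $R$ to $T_i\times T_j$. This relation depends only on $mR$. Given $I$, take an element of $R$ with no trivial coordinate, and obtain $m$ by replacing its coordinates outside $I$ by $1$. The relation for $m$ divides a block $B$ into $B\cap I$ and $B\setminus I$. The relation for $gmg^{-1}$ divides it into $B\cap gI$ and $B\setminus gI$. So \eqref{eq:coset} shows that $gI+I$ is a union of blocks. In this case let $V$ be the quotient of $\F_2^r$ by the span of the blocks. Two standard basis vectors have the same image in $V$ only if their indices form a block. As $r\ge3$, the action of $H$ on $V$ is non-trivial.

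In both cases $d(V)\le2d(X)$ by (D1), where $V$ is regarded as a $G$-set, and $V$ is rigid by Lemma \ref{lem:examples}(b).
\end{proof}

\subsection{Almost simple representations}
Let $(\sigma,W)$ be an almost simple representation, with associated quotient $H$ and socle $T$.

\begin{lemma}\label{lem:local}
Let $X_0$ be a transitive $H$-set such that $H$ has at most $r$ orbits on $X_0^2$. Suppose that a point stabiliser normalises a non-trivial abelian subgroup $A\le T$. Then $X_0$ has an $H$-equivariant quotient $X$, on which $T$ acts non-trivially, with $d(X)\le4r\,d(\sigma)$.
\end{lemma}
\begin{proof}
Let $p_\chi$ be the projections onto the weight spaces of $A$, and consider
\[z=\sum_{a\in A}\sigma(a)\otimes\sigma(a)^{-1}=|A|\sum_\chi p_\chi\otimes p_\chi\in\End W\otimes\End W .\]
The point stabiliser fixes $z$, so the $H$-orbit $X$ of $z$ is a quotient of $X_0$. The smallest subspace $\mathcal A$ with $z\in\mathcal A\otimes\End W$ is the commutative algebra spanned by $\sigma(A)$. If $T$ fixed $z$, this algebra would contain all $T$-conjugates of $\sigma(A)$. These generate the non-abelian group $\sigma(T)$, so $T$ does not fix $z$.

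For $x,y\in X$, the inner product $\langle x,y\rangle$ takes at most $r$ values, and it equals $\|z\|^2$ only when $x=y$. Some polynomial in $\langle x,y\rangle$ of degree less than $r$ is therefore the Kronecker delta. It follows that the vectors $\bigoplus_{i<r}x^{\otimes i}$, for $x\in X$, are linearly independent. They span a copy of $\ell^2X$ in $\bigoplus_{i<r}(\End W\otimes\End W)^{\otimes i}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:find}]
By Lemmas \ref{lem:irreducible} and \ref{lem:primitive}, we may assume that there is an almost simple representation $\sigma$ with $d(\sigma)\ll d(\tau)$. We go through the possibilities for $T$. For the standard facts on classical groups used below, see \cite{KL}.

\smallskip\noindent\emph{Groups of bounded order.}
By the Burnside--Brauer theorem, every irreducible representation of $H$ occurs in $\sigma^{\otimes j}$ for some $j<|H|$. So the regular action of $H$ has defect at most $|H|d(\sigma)$. It is rigid by Lemma \ref{lem:examples}(a). This covers the sporadic groups, the Tits group, $\Alt(5)$ and $\Alt(6)$.

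\smallskip\noindent\emph{Alternating groups of degree $n\ge7$.}
Here $H$ is $\Alt(n)$ or $\Sym(n)$. Let $X_0$ be the set of $3$-subsets of $[n]$. This action is primitive of rank $4$, and the stabiliser of a $3$-subset normalises the group of $3$-cycles on it. By Lemma \ref{lem:local}, $d(X_0)\ll d(\sigma)$. A point is the intersection of two $3$-subsets, so $d([n])\ll d(\sigma)$ by (D1).

\smallskip\noindent\emph{Exceptional groups, and classical groups of dimension less than $12$.}
Let $T$ be defined over $\F_q$, of characteristic $p$, and let $X_0$ be the set of its Sylow $p$-subgroups. By the Bruhat decomposition, the number of orbits on $X_0^2$ is at most the order of the Weyl group, which is bounded. Apply Lemma \ref{lem:local} with $A$ the centre of a Sylow $p$-subgroup, and pass to a primitive quotient $X$ with at least two points. Then $d(X)\ll d(\sigma)$, and $H$ is faithful on $X$. A point stabiliser in $T$ is a proper parabolic subgroup, so $|X|>q$, while $\log|H|\ll\log q$. Halasi, Liebeck and Mar\'oti \cite[Theorem 1.1]{HLM} proved that a primitive group $H$ on a set $X$ has a base of size at most $2\log|H|/\log|X|+24$. Hence $X$ is rigid by Lemma \ref{lem:examples}(a).

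\smallskip\noindent\emph{Classical groups with natural module $V$ of dimension at least $12$.}
Odd-dimensional orthogonal groups in characteristic $2$ are regarded as symplectic. Either $H\le\PGaL(V)$, or $T=\PSL(V)$ and $H$ contains a duality.

In the first case, let $X_0$ be the set of singular points; for linear and symplectic groups this is all of $\PP(V)$. The group $T$ is primitive on $X_0$, of rank at most $3$. Lemma \ref{lem:local}, with $A$ the centre of the unipotent radical of a point stabiliser in $T$, gives $d(X_0)\ll d(\sigma)$. Let $v$ be a non-singular vector. Choose a singular vector $u$ not perpendicular to $v$, and a non-zero singular vector $w$ perpendicular to $u$ and $v$. The lines $\langle u,v\rangle$ and $\langle u+w,v\rangle$ are hyperbolic, so each is spanned by two singular points, and they meet in $[v]$. By (D1), $d(\PP(V))\le4d(X_0)$. Now apply Lemma \ref{lem:examples}(c).

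In the second case, let $X_0$ be the set of incident point--hyperplane pairs. The group $T$ has $7$ orbits on $X_0^2$, and we choose $A$ as before. The only proper $T$-equivariant quotients of $X_0$ with more than one point are the set of points and the set of hyperplanes, and a duality exchanges these. So Lemma \ref{lem:local} gives $d(X_0)\ll d(\sigma)$. A duality cannot fix two distinct pairs which share their point. By (D1), the two-point set $H/(H\cap\PGaL(V))$ has defect at most $2d(X_0)$, and it is rigid.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
Let $\tau$ be given by Lemma \ref{lem:start}.

Suppose that $\tau$ is a character, of order $q\ge2$. The regular action $X$ of the cyclic group $\tau(G)$ has defect at most $q\,d(\tau)$, and it is $4$-rigid. Proposition \ref{prop:rigid} gives $q\sqrt{\varepsilon/\gamma}\gg1$, which is alternative (a).

Otherwise take $X$ from Proposition \ref{prop:find}, and choose $d>d(X)$ with $d^2\ll\varepsilon/\gamma$. If $c$ is small enough, $X$ is not rigid, by Proposition \ref{prop:rigid}. So $X=[n]$, with $G$ acting as $\Alt(n)$ or $\Sym(n)$. Apply Proposition \ref{prop:maps}, and extend the restriction of $f_k$ to $X_k$ to a permutation $\tilde f_k$ of $[n]$. Then $\tilde f_{kl}$ is within $\delta=12000d^2$ of $\tilde f_k\tilde f_l$ for all $k,l\in K$.

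For such a map from a finite group to $\Sym(n)$, Becker and Chapman \cite[Theorem 1.2]{BC} provide an action of $K$ on $[N]$, where $n\le N\le(1+1218\delta)n$, such that for every $k$ the set $\{x\in[N]\mid x\notin[n]\text{ or }kx\ne\tilde f_kx\}$ has at most $2039\delta N$ elements. With Proposition \ref{prop:maps}(iv), this gives $|B_s|\ll(\varepsilon/\gamma)N$.

The sets $B_s$ are not all empty, since $G$ and $K$ would otherwise give the same non-trivial action of $\Gamma$. Therefore $N\gg\gamma/\varepsilon$. As $N\le2n$ for small $c$, alternative (b) holds. \qed

\section{Products of many factors}\label{sec:many}

We now prove Theorem \ref{thm:many}. Both bounds are established for all partial products of $P$, by induction on the number of factors. They are clear for one factor, where $\ell=0$. Write a product of $m\ge2$ factors as $G\times K$, with at most $\lceil m/2\rceil$ factors on each side, and define $\gamma$ and $\varepsilon$ as in Theorem \ref{thm:two}.

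As $G$ is perfect, alternative (a) of that theorem cannot occur. In alternative (b) the image of $G$ is $\Alt(n)$. Since this group is simple and non-abelian, the action factors through a single factor $G_i$.

\subsection{Without large alternating quotients}
Under the hypothesis of Theorem \ref{thm:many}(b), alternative (b) implies $c\gamma/\varepsilon\le n\le t$. Thus $\varepsilon\ge c\gamma/t$ in every case, which is the inductive step.

\subsection{The general case}
For Theorem \ref{thm:many}(a), it suffices to show that $\varepsilon\ge c'\kappa\gamma$ for a small absolute constant $c'$. Suppose not. Then alternative (b) holds, with $|B_s|\le\Delta N$ for $\Delta=\kappa/10$. We shall see that the action of $K$ essentially comes from one of its factors.

By averaging, some orbit $Y\subset[N]$ of $K$ satisfies
\[\avg_s|B_s\cap Y|\le\Delta|Y| .\]
If $Y$ were a single point, it would lie in no $B_s$, because $\Delta<1/|S|$. It would then be fixed by $\Alt(n)$. So $|Y|\ge2$.

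We claim that $K$ is $2$-transitive on $Y$. Let $O$ be the set of ordered pairs of distinct points of $[n]$, on which $G_i$ acts transitively. Let $R$ be an orbit of $K$ on the ordered pairs of distinct points of $Y$, and put $R'=R\cap O$. Both coordinates of a random element of $R$ are uniform on $Y$. Hence
\[|R'|\ge(1-2\Delta)|R|,\qquad\avg_s|s_GR'\setminus R'|\le2\Delta|R| .\]
By \eqref{eq:poincare} for $G_i$, whose gap is at least $\kappa$,
\[1-\frac{|R'|}{|O|}\le\frac{2\Delta}{\kappa(1-2\Delta)}\le\frac14 .\]
Two disjoint sets $R'$ cannot both satisfy this, which proves the claim.

By Burnside's theorem, a finite $2$-transitive group has a unique minimal normal subgroup $M$, and $M$ is transitive. Suppose that two factors of $K$ act non-trivially on $Y$. Their images commute and both contain $M$. So $M$ is abelian, and is therefore its own centraliser in $\Sym(Y)$. Both images then equal $M$, which is impossible for perfect groups. Consequently $K$ acts on $Y$ through a single factor $G_j$, where $j\ne i$.

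Now $|[n]\cap Y|\ge(1-\Delta)|Y|$, and Lemma \ref{lem:diagonal} gives
\[\gap(G_i\times G_j)\le\frac{\Delta}{(1-\Delta)(1-1/n)}<\kappa .\]
This contradicts the definition of $\kappa$, and completes the proof of Theorem \ref{thm:many}. \qed

\section{Two normal chains}\label{sec:chains}

\subsection{Proof of Theorem \ref{thm:chains}}
Caprace and Kassabov \cite{CK} constructed groups with property (T) which map onto infinitely many alternating groups. Let $\Lambda$ be such a group, with $r$ generators. Choose quotients $\Alt(n_i)$ of $\Lambda$ with $n_1\ge5$ and $n_{i+1}>n_i+1$, and put
\[G_j=\prod_{i\le j}\Alt(n_i),\qquad K_j=\prod_{i\le j}\Alt(n_i+1).\]
We regard $G_j$ as a subgroup of $K_j$ in the natural way. The factors of $G_j$ are pairwise non-isomorphic simple groups, so $\Lambda$ maps onto $G_j$.

Let $\Gamma$ be free on $a_1,\dots,a_r,b$, and let $S$ consist of these elements and their inverses. Define homomorphisms $\alpha_j\colon\Gamma\to G_j$ and $\beta_j\colon\Gamma\to K_j$ as follows. Both send $a_1,\dots,a_r$ to the images of the generators of $\Lambda$. We set $\alpha_j(b)=1$, and let $\beta_j(b)$ be the element $u$ whose $i$th coordinate is the $3$-cycle $(1,\,2,\,n_i+1)$. The kernels of the $\alpha_j$ form a chain, and so do those of the $\beta_j$.

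The first chain has $(\tau)$, because $\alpha_j$ factors through $\Lambda$. For the second, note that
\begin{equation}\label{eq:bounded}
K_j=G_j\cdot uG_ju^{-1}\cdot G_j .
\end{equation}
Indeed, in each coordinate $G_j$ and $uG_ju^{-1}$ are the stabilisers of the points $n_i+1$ and $1$. The product of these two stabilisers can take $n_i+1$ to any point, and \eqref{eq:bounded} follows. In particular $\beta_j$ is onto.

Let $\xi$ be a unit vector in a representation of $K_j$ without invariant vectors, and suppose that each element of $S$ moves $\xi$ by at most $\delta$. By property (T), each element of $G_j$ moves $\xi$ by at most $A\delta$, where $A$ depends only on $\Lambda$ and its generators. By \eqref{eq:bounded}, each element of $K_j$ moves $\xi$ by at most $(3A+2)\delta$. Averaging over $K_j$ gives $1\le(3A+2)\delta$. Hence the second chain has $(\tau)$ as well.

On the other hand, the last coordinates of $\alpha_j$ and $\beta_j$ map $\Gamma$ onto $\Alt(n_j)\times\Alt(n_j+1)$. For each $s\in S$, the two natural actions differ on at most two points of $[n_j]$. By Lemma \ref{lem:diagonal},
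\begin{equation}\label{eq:fail}
\gap\big(\Gamma/(\ker\alpha_j\cap\ker\beta_j)\big)\le\frac{2}{n_j-1}\longrightarrow0 .
\end{equation}

It remains to make each chain intersect trivially. Embed $\Gamma$ as a subgroup of index $r$ in the free group generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Let $\Gamma_j$ be the kernel of reduction modulo $2^j$, and discard the finitely many $j$ with $\Gamma_j=\Gamma$. The quotients $P_j=\Gamma/\Gamma_j$ are $2$-groups. Bourgain and Varj\'u \cite{BV} proved that the congruence quotients of a finitely generated Zariski dense subgroup of $\SL_d(\Z)$ form a family of expanders, so the gaps of the $P_j$ are bounded below. In particular, their cyclic quotients have bounded order.

A $2$-group has no non-trivial quotient in common with $G_j$ or $K_j$. Therefore $\Gamma$ maps onto $P_j\times G_j$ and onto $P_j\times K_j$. Theorem \ref{thm:two}, with $P_j$ in the role of $G$, shows that the gaps of these products are bounded below. So the chains
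\[N_j=\Gamma_j\cap\ker\alpha_j,\qquad N_j'=\Gamma_j\cap\ker\beta_j\]
have $(\tau)$, and each has trivial intersection. By \eqref{eq:fail}, the chain $(N_j\cap N_j')$ does not have $(\tau)$. \qed

\subsection{Related work}\label{subsec:related}
Expansion in a product of boundedly many simple groups of bounded rank was studied by Breuillard, Green, Guralnick and Tao \cite[\S8]{BGGT}, and in \cite{SGS}. Salehi Golsefidy, Mallahi-Karai and Mohammadi \cite{SMM} deduced a gap for the product from gaps for the factors, in the case of two compact analytic groups with simple Lie algebras which are not locally isomorphic. The plan of turning a missing gap into an approximate homomorphism, and then correcting that homomorphism, is present in \cite{SGS,SMM}. Our way of producing it is different, and does not use the Bourgain--Gamburd method. For many factors, Varj\'u \cite{Var} has polylogarithmic bounds in terms of the order of the group, and Derksen and Viola \cite{DV} show how convolution upgrades pairwise uniformity in powers of a quasirandom group.

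That a spectral gap keeps inequivalent representations apart goes back at least to de la Harpe, Robertson and Valette \cite{HRV}; Lemma \ref{lem:start} is a variant of their argument. Kun and Thom \cite{KT} also use a gap in a product action to extract approximate permutations. The fact that two nearly conjugate generating tuples of an alternating group spoil expansion in the product, which is the content of Lemma \ref{lem:diagonal}, is used by Jezernik \cite{Jez} in his study of direct powers.

\subsection{Open problems}\label{subsec:problems}
Our results leave two questions unanswered.

\medskip\noindent
{\bf Problem A:} Can the factor $m^{-C}$ in Corollary \ref{cor:Lie} be replaced by a constant? This would give a positive answer to the question of Lubotzky and \.Zuk for all normal families whose quotients are simple groups of Lie type.

\medskip\noindent
{\bf Problem B:} Theorem \ref{thm:two} concerns quotients $G$ and $K$ of $\Gamma$ which generate their direct product. Describe the obstructions to expansion when they generate a fibre product over a large common quotient.

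\end{document}
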